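\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The high activation energy limit: a short proof of the rate]{The high activation energy limit of an equidiffusional\\ flame model: a short proof of the rate,\\ without the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rate of convergence, due to Fern\'andez Bonder, of an
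equidiffusional flame model to its limit free boundary problem. Both barriers are built
from one undamped profile, and they are made strict by shifting the enthalpy on which
the profile depends. The proof also improves the result: the logarithm in the lower bound
disappears, the data need not be starshaped, and the enthalpy need not be monotone. The same
construction gives a shorter proof of the error bound for the front-following scheme.
\end{abstract}

\maketitle

\section{Introduction}

The problem
\begin{equation}\label{eq:Peps}\tag{$P_\ve$}
u_t=\Delta u-(u+w^\ve)f_\ve(u),\qquad w^\ve_t=\Delta w^\ve,\qquad f_\ve(s)=\ve^{-2}f(s/\ve),
\end{equation}
describes a premixed flame in which heat and reactant diffuse at the same rate. Here
$u=u^\ve$ is the temperature deficit, $w^\ve$ the excess enthalpy, $Y^\ve=u^\ve+w^\ve\ge0$ the
amount of reactant, and $1/\ve$ measures the activation energy. The rate $f$ vanishes on
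$[1,\infty)$. If $w^\ve/\ve\to w_0>-1$, the reaction concentrates on a surface as $\ve\to0$, and
one is led to
\begin{equation}\label{eq:P}\tag{$P$}
v_t=\Delta v\ \text{ in }\{v>0\},\qquad |\nabla v|^2=2M(w_0)\ \text{ on }\partial\{v>0\},
\end{equation}
where $M(\omega)=\int_{-\omega}^1(\tau+\omega)f(\tau)\,d\tau$.

This limit was studied by Caffarelli and V\'azquez \cite{CV} for $w^\ve=0$, and by Fern\'andez
Bonder and Wolanski \cite{FBW00} in general. Its uniqueness was proved under geometric
hypotheses in \cite{LVW,Pe,FBW04}. Recently Fern\'andez Bonder \cite[Theorem~3.6]{FB} obtained
a rate. If $v$ is a regular classical solution of \eqref{eq:P} with strictly starshaped data,
and $w_0$ is monotone under parabolic dilations, then, for well-prepared $u^\ve(\cdot,0)$,
\begin{equation}\label{eq:old}
-C\Big(\ve\log\frac1\ve+\eta_\ve\Big)\le u^\ve-v\le C(\ve+\eta_\ve),\qquad
\eta_\ve=\|w^\ve/\ve-w_0\|_\infty .
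\end{equation}
We know of no other proof of \eqref{eq:old}. Whether the logarithm and the starshapedness
are needed is left open in \cite[Section~7]{FB}.

Our main purpose is to give a simpler proof of \eqref{eq:old}. It is contained in
Section~\ref{sec:rate}, and it yields
\[
|u^\ve-v|\le C(\ve+\eta_\ve)
\]
with no starshapedness of the data and no monotonicity of $w_0$ (Theorem~\ref{thm:rate}).
It starts from the fact that \eqref{eq:Peps} is affine in $w^\ve$, with the nonnegative
coefficient $f_\ve(u)$. If the one-dimensional profile $\varphi$ is computed with the enthalpy
$w^\ve/\ve\mp\delta$ in place of $w^\ve/\ve$, a term $\pm(\delta/\ve)f(\varphi)$ is left over in the equation.
All the unfavourable terms turn out to be bounded by $Cf(\varphi)$, so a shift $\delta$ of order
$\ve+\eta_\ve$ absorbs them at every point.

The barriers of \cite{FB} are used there a second time, to bound the error of a fully
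discrete scheme \cite[Theorem~5.2]{FB}. In Section~\ref{sec:scheme}, which is not needed for
the rate, we prove that bound as well with the simpler barriers. No result of \cite{FB} is
used in either proof.

\section{Rate of convergence of the singular limit}\label{sec:rate}

\emph{Relation with previous constructions.} Petrosyan \cite{Pe} composed a one-dimensional
profile with a strict supersolution of \eqref{eq:P}. In \cite{FB} the profile depends on
$w^\ve/\ve$ and is composed with an extension across the free boundary, and we keep this form.
The proof in \cite{FB} needs two families of damped profiles, with estimates uniform in the
damping and in an energy gap, and two extensions with monotone gradients. The two
barriers are then checked separately, region by region. Here there is one profile, given
by a quadrature, one extension, and one computation for both barriers in the whole space.

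Three devices are adapted from other problems. Exact profiles of a perturbed nonlinearity
are used as barriers for the Allen--Cahn equation by Chen \cite{Ch}. The exponential in
Lemma~\ref{lem:strict}, which replaces the dilations of \cite{Pe,FBW04,FB}, is the usual
auxiliary function for a Robin condition whose coefficient has no sign. Finally, the
logarithm is removed by trading a decaying perturbation for a displacement of the front.
This idea is due to Fife and McLeod \cite{FM}, and Alfaro, Hilhorst and Matano \cite{AHM} use
it on the time scale $\ve^2$, as we do.

\subsection{Setting}
Let $Q_T=\R^N\times(0,T)$, $H=\partial_t-\Delta$ and $s_+=\max\{s,0\}$. A formula with $\pm$ or $\mp$ stands
for two formulas, and the upper signs always refer to the supersolution. The assumptions
on $f$ and $w^\ve$, and the notion of solution, are those of \cite{FB}.

\begin{itemize}
\item[(F)] $f$ is Lipschitz, nonincreasing, positive on $(-\infty,1)$, zero on $[1,\infty)$, and of
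class $C^2$ on $(-\infty,1]$.
\item[(W)] $W=w^\ve/\ve$ is caloric in $Q_T$ and continuous in $\overline{Q_T}$, with $|\nabla W|\le C_W$ and
$|W-w_0|\le\eta_\ve$, where $-1+\delta_1\le w_0\le\bar W$ and $\delta_1>0$.
\end{itemize}
We suppose that $\eta_\ve\le\delta_1/8$ and put $I=[-1+\delta_1/4,\bar W+\delta_1]$. On $I$ the function $M$ is
positive and of class $C^2$, since $M''(\omega)=f(-\omega)$.

\begin{definition}\label{def:reg}
Let $v\ge0$ be continuous on $\overline{Q_T}$. Write $\Omega=\{v>0\}$, $\Omega_t=\{v(\cdot,t)>0\}$,
$\Gamma_t=\partial\Omega_t$ and $d(x,t)=\operatorname{dist}(x,\Gamma_t)$. We call $v$ a \emph{regular classical solution} of
\eqref{eq:P} if the sets $\Omega_t$ are bounded, $Hv=0$ in $\Omega$, $|\nabla v|^2=2M(w_0)$ on $\Gamma_t$, and for some
$\delta_0,r_0,K_0>0$:
\begin{itemize}
\item[(R1)] $v|_{\overline\Omega}$ extends to a Lipschitz function $E$ on $\overline\Omega\cup\{d<r_0\}$, of class $C^{1,1}$ in
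$x$ and negative outside $\overline\Omega$, with $|\nabla E|+|D^2E|+|E_t|\le K_0$;
\item[(R2)] $|\nabla v|\ge2\delta_0$ on $\Gamma_t$, and $v\ge\delta_0\min\{d,r_0\}$ in $\Omega$.
\end{itemize}
\end{definition}

We fix such a $v$. The implicit function theorem shows that the $\Gamma_t$ are $C^{1,1}$
hypersurfaces with bounded normal velocity. Thus $v$ is bounded, $d$ is continuous and
$\{d=0\}$ is a null set. The constants $c,C>0$ may depend on $N,f,\delta_1,\bar W,C_W,v,T$. They never
depend on $\ve$, on $\eta_\ve$, or on the parameters $a$ and $\delta$ introduced below.

\textbf{Comparison.} Solutions of \eqref{eq:Peps} are understood to be classical, bounded, and
continuous in $\overline{Q_T}$. Let $V$ be bounded and continuous in $\overline{Q_T}$, with $V_t$ and $D^2V$
locally bounded in $Q_T$, and set
\[
\mathcal R[V]=HV+(V+w^\ve)f_\ve(V).
\]
If $\pm\mathcal R[V]\ge0$ a.e.\ and $\pm(V-u^\ve)\ge0$ at $t=0$, then $\pm(V-u^\ve)\ge0$ in $\overline{Q_T}$. Indeed,
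$Z=\pm(u^\ve-V)$ satisfies $HZ\le C_\ve|Z|$. Hence $e^{-C_\ve t}Z_+$ is a bounded subcaloric function with
zero initial values, and it vanishes by the maximum principle.

\subsection{The inner profile}

\begin{lemma}[Inner profile]\label{lem:profile}
There is $\varphi=\varphi(s,\omega)\in C^2(\R\times I)$ such that
\begin{equation}\label{eq:ode}
2M(\omega)\varphi_{ss}=(\varphi+\omega)f(\varphi),\qquad\varphi>-\omega,\qquad\varphi=s\ \text{ for }s\ge1,
\end{equation}
and
\begin{enumerate}
\item[(i)] $0<\varphi_s\le1$, \ $s\le\varphi\le\max\{s,1\}$, \ and \ $0\le\varphi_{ss}\le C\varphi_s$;
\item[(ii)] $\varphi+\omega$ and $\varphi_s$ are at most $Ce^{cs}$ for $s\le1$, while $\varphi\le1-c$ and $f(\varphi)\ge c$ for $s\le\frac12$;
\item[(iii)] $(1+|s|)\varphi_{ss}+|\varphi_\omega|+|\varphi_{s\omega}|+|\varphi_{\omega\omega}|\le Cf(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the compact set $\Sigma=\{(p,\omega):\omega\in I,\ -\omega\le p\le1\}$ define $P\ge0$ by
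$M(\omega)P^2=\int_{-\omega}^p(\tau+\omega)f(\tau)\,d\tau$. Then
\[
P^2=\frac{(p+\omega)^2}{M(\omega)}\int_0^1\sigma f\big(\sigma p-(1-\sigma)\omega\big)\,d\sigma
=1-\frac1{M(\omega)}\int_p^1(\tau+\omega)f(\tau)\,d\tau .
\]
The first integral is positive and $C^2$ on $\Sigma$. Hence $P\in C^2(\Sigma)$ and
$c(p+\omega)\le P\le C(p+\omega)$. The second expression gives $P\le P(1,\omega)=1$ and
\begin{equation}\label{eq:Pder}
|P_p|+|P_\omega|+|P_{p\omega}|+|P_{\omega\omega}|\le Cf(p).
\end{equation}
Indeed, where $P\ge\frac12$ we differentiate it and use $\int_p^1f\le Cf(p)$. Where $P<\frac12$ we have
$p\le1-c$, so that $f(p)\ge c$.

For $s\le1$ let $\varphi$ solve $\varphi_s=P(\varphi,\omega)$ with $\varphi(1,\omega)=1$, and put $\varphi=s$ for $s\ge1$. The
solution stays above the equilibrium $-\omega$, and it is $C^2$ in $(s,\omega)$ for $s\le1$. There
$\varphi_{ss}=P_pP$, which gives \eqref{eq:ode} and (i). Moreover $\partial_s\log(\varphi+\omega)\ge c$. This gives (ii), the
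bound for $(1+|s|)\varphi_{ss}$ by \eqref{eq:ode}, and
\begin{equation}\label{eq:decay}
\varphi_s(s,\omega)\le Ce^{-c(\sigma-s)}\varphi_s(\sigma,\omega)\qquad\text{for }s\le\sigma\le1 .
\end{equation}

The functions $y=\varphi_\omega$ and $y=\varphi_{\omega\omega}$ vanish at $s=1$ and solve $y_s=P_py+k$, with
\[
k=P_\omega\qquad\text{and}\qquad k=P_{pp}\varphi_\omega^2+2P_{p\omega}\varphi_\omega+P_{\omega\omega}
\]
respectively. Since $\varphi_s$ solves the homogeneous equation,
$y(s)=-\varphi_s(s)\int_s^1k(\sigma)\varphi_s(\sigma)^{-1}d\sigma$. Now $f(\varphi)$ is nonincreasing in $s$, so by
\eqref{eq:decay} the bound $|k|\le Cf(\varphi)$ implies $|y|\le Cf(\varphi)$. By \eqref{eq:Pder} this applies
first to $\varphi_\omega$ and then to $\varphi_{\omega\omega}$. Finally $\varphi_{s\omega}=P_p\varphi_\omega+P_\omega$. This proves (iii), which
also shows that $\varphi$ is $C^2$ across $s=1$.
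\end{proof}

\subsection{Strict super- and subsolutions}
We first truncate $E$ in order to have a function on the whole space.

\begin{lemma}[Extension]\label{lem:ext}
There are $m_0>0$ and a function $\bar v$ on $\overline{Q_T}$, with $\bar v$, $\nabla\bar v$, $D^2\bar v$, $\bar v_t$ bounded, such that
\begin{enumerate}
\item[(i)] $\bar v_+=v$ and $|\bar v|\ge c\min\{d,1\}$;
\item[(ii)] $H\bar v=0$ in $\{\bar v>0\}$, and $H\bar v\ge0$ a.e.\ in $\{\bar v>-m_0\}$;
\item[(iii)] $\big||\nabla\bar v|^2-2M(W)\big|\le C(|\bar v|+\eta_\ve)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r_0\le\delta_0/K_0$. Taylor's formula at the nearest point of $\Gamma_t$ then gives
$|\nabla E|\ge\delta_0$ and $|E|\ge\delta_0d$ in $\{d<r_0\}$. Let $m=\delta_0r_0/4$ and $\Lambda=NK_0/\delta_0^2$. Take a
nondecreasing $\chi\in C^{1,1}(\R)$, smooth away from $0$ and constant on $(-\infty,-2m]$, with
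\[
\chi(\tau)=\tau\ \text{ for }\tau\ge0,\qquad\chi(\tau)=(1-e^{-\Lambda\tau})/\Lambda\ \text{ for }-m\le\tau\le0 .
\]
The function $\bar v=\chi(E)$ is constant in $\{r_0/2\le d<r_0\}\setminus\Omega$, and we extend it by this constant.
Then (i) holds. Where $-m<E<0$ we have $H\bar v=\chi'(E)(HE+\Lambda|\nabla E|^2)\ge0$, which gives (ii) with
$m_0=-\chi(-m)$. Finally, $|\nabla\bar v|^2-2M(W)$ is bounded, Lipschitz in $x$, and $O(\eta_\ve)$ on $\Gamma_t$, so
(iii) follows from (i).
\end{proof}

\begin{lemma}[Strict super- and subsolutions]\label{lem:strict}
Fix a sufficiently large $K$, and then any $\beta\ge1+K^2\sup|\nabla\bar v|^2$. There is $\bar\delta\in(0,\delta_1/8]$ such
that, for $\eta_\ve\le\delta\le\bar\delta$, the functions
\[
v^\pm=\bar v\pm\psi,\qquad\psi=\delta\,e^{\beta t+K(\sup\bar v-\bar v)},
\]
satisfy
\begin{enumerate}
\item[(i)] $\delta\le\psi\le C\delta$, \ $K\psi\le\frac12$, \ and \ $|\nabla v^\pm|+|D^2v^\pm|+|v^\pm_t|\le C$;
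\item[(ii)] $\pm Hv^\pm\ge\delta$ a.e.\ in $\{v^\pm>-\delta\}$;
\item[(iii)] $\pm\big(2M(W\mp\delta)-|\nabla v^\pm|^2\big)\ge-C|v^\pm|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $K$ and $\beta$, take $\bar\delta$ so small that $K\psi\le\frac12$ and $\psi+\delta\le m_0$. Then (i) is clear, and
\[
\nabla v^\pm=(1\mp K\psi)\nabla\bar v,\qquad Hv^\pm=(1\mp K\psi)H\bar v\pm(\beta-K^2|\nabla\bar v|^2)\psi .
\]
Since $\{v^+>-\delta\}\subset\{\bar v>-m_0\}$ and $\{v^->-\delta\}\subset\{\bar v>0\}$, Lemma~\ref{lem:ext}(ii) gives (ii).
Next, $\pm\big(1-(1\mp K\psi)^2\big)\ge K\psi$. By Lemma~\ref{lem:ext}(iii), the left side of (iii) is therefore at least
\[
2M(W)K\psi-C(\delta+\eta_\ve+|\bar v|)\ \ge\ \big(2K\min_IM-3C\big)\psi-C|v^\pm| ,
\]
with $C$ independent of $K$ and $\beta$. This proves (iii) for large $K$.
\end{proof}

\subsection{Quantitative approximation}
The barriers depend on a single large number $a\ge\max\{1,\delta_1\}$. Let
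\[
\delta=a^3\ve+\eta_\ve,\qquad\rho(t)=\tfrac12\delta_1\,e^{-t/(a\ve^2)} .
\]
Assuming $\delta\le\bar\delta$, we define
\begin{equation}\label{eq:barrier}
V^\pm=\ve\,\varphi(z/\ve,\omega),\qquad z=v^\pm\mp a^2\ve\rho,\qquad\omega=W\mp(\delta+\rho),
\end{equation}
and write $s=z/\ve$. Note that $\omega\in I$ and
\begin{equation}\label{eq:gap}
|z-v^\pm|\le\delta/2,\qquad\delta/2\le\pm(z-\bar v)\le C\delta .
\end{equation}

\begin{proposition}\label{prop:barrier}
If $a$ is large enough and $\delta\le\bar\delta$, then $\pm\mathcal R[V^\pm]\ge0$ a.e.\ in $Q_T$, and $|V^\pm-v|\le C\delta$.
\end{proposition}

\begin{proof}
The second claim follows from $|\varphi-s_+|\le C$, $v=\bar v_+$ and \eqref{eq:gap}. For the first, we use
the chain rule, \eqref{eq:ode}, $HW=0$ and $\rho'=-\rho/(a\ve^2)$ to get
\begin{align*}
\pm\mathcal R[V^\pm]={}&\frac{\delta+\rho}\ve\,f(\varphi)+\frac{a\rho}\ve\,\varphi_s
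\ \pm\ \varphi_sHv^\pm\ \pm\ \frac{\varphi_{ss}}\ve\big(2M(\omega)-|\nabla v^\pm|^2\big)\\
&+\frac\rho{a\ve}\,\varphi_\omega\mp2\varphi_{s\omega}\nabla v^\pm\cdot\nabla W\mp\ve\varphi_{\omega\omega}|\nabla W|^2 .
\end{align*}
The third term is at least $-Cf(\varphi)$. Indeed, where $s>0$ it is nonnegative by \eqref{eq:gap} and
Lemma~\ref{lem:strict}(ii), and where $s\le0$ it is bounded and $f(\varphi)\ge c$. By
Lemma~\ref{lem:strict}(iii) and Lemma~\ref{lem:profile}(i),(iii), the fourth term is at least
\[
-\frac C\ve\,\varphi_{ss}\big(\rho+|v^\pm|\big)\ \ge\ -C\varphi_{ss}\Big(\frac\rho\ve+|s|+a^2\Big)\ \ge\ -C\frac\rho\ve\,\varphi_s-Ca^2f(\varphi).
\]
By Lemma~\ref{lem:profile}(iii), the second line is at least $-C\big(\frac\rho{a\ve}+1\big)f(\varphi)$. Altogether
\[
\pm\mathcal R[V^\pm]\ge(a^3-Ca^2)f(\varphi)+\frac\rho\ve\Big[(a-C)\varphi_s+\Big(1-\frac Ca\Big)f(\varphi)\Big],
\]
which is nonnegative for large $a$.
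\end{proof}

\subsection{Rate of convergence to a classical solution}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume (F) and (W). Let $v$ be a regular classical solution of \eqref{eq:P} on $[0,T]$, and let
$u_0=v(\cdot,0)$. Let $u^\ve$ solve \eqref{eq:Peps} with initial data $u_0^\ve$ such that
\begin{equation}\label{eq:data}
Y_0^\ve:=u_0^\ve+w^\ve(\cdot,0)\ge0,\qquad|u_0^\ve-u_0|\le C_0\ve\ \text{ in }\Omega_0,\qquad
Y_0^\ve\le\tfrac12\delta_1\ve\ \text{ outside }\Omega_0 .
\end{equation}
There are $C,\ve_1>0$, depending only on $N,f,\delta_1,\bar W,C_W,v,T$ and $C_0$, such that
\[
|u^\ve-v|\le C(\ve+\eta_\ve)\quad\text{in }\R^N\times[0,T]\qquad\text{whenever }\ve+\eta_\ve\le\ve_1 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:profile}(ii) there is $S>0$ such that $\varphi+\omega\le\delta_1/2$ for $s\le-S$ and $\omega\in I$. Fix $a$
as in Proposition~\ref{prop:barrier} with $a^3\ge2(C_0+S+1)$, and let $\ve_1=\bar\delta/a^3$. By that
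proposition and comparison, it suffices to show that $V^-\le u_0^\ve\le V^+$ at $t=0$, where $\rho=\delta_1/2$.

\emph{Upper bound.} In $\Omega_0$ we have $V^+\ge z\ge u_0+\delta/2\ge u_0^\ve$, by \eqref{eq:gap}. Outside $\Omega_0$ we have
$V^+\ge-\ve\omega\ge-w^\ve+\delta_1\ve/2\ge u_0^\ve$.

\emph{Lower bound.} Where $s\le-S$ we have $V^-\le\ve(\delta_1/2-\omega)\le-w^\ve\le u_0^\ve$. Where $s>-S$,
\eqref{eq:gap} gives $\bar v\ge z+\delta/2>0$. The point is then in $\Omega_0$, and
\[
V^-\le\ve\max\{s,1\}\le z+(S+1)\ve\le u_0-\delta/2+(S+1)\ve\le u_0-C_0\ve\le u_0^\ve .\qedhere
\]
\end{proof}

\begin{remark}
\begin{enumerate}
\item \emph{The earlier statement.} Theorem~3.6 of \cite{FB} assumes $Y_0^\ve\le C_0\ve^2$ outside $\Omega_0$,
which implies the last condition in \eqref{eq:data} for small $\ve$. It also assumes
starshapedness, monotonicity and Lipschitz continuity of $w_0$ under dilations, and that $v$
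exists beyond time $T$. Its other hypotheses are ours, so Theorem~\ref{thm:rate} contains it.
\item \emph{The logarithm.} The term $\rho$ serves to order the initial data. With it, $V^-(\cdot,0)$
falls below $-w^\ve$ within a bounded range of $s$. With $\rho=0$ this takes a range of order
$\log(1/\delta)$, which is the loss in \eqref{eq:old}.
\item \emph{The constant.} Our $C$ contains the factor $e^{\beta T}$. The dilations used in \cite{FB} avoid
such a factor, but they require the geometric hypotheses.
\end{enumerate}
\end{remark}

\section{Convergence of the scheme to the free boundary problem}\label{sec:scheme}

The scheme, its comparison principle, and the observation that the lag in the reaction
rate can be given a favourable sign are all from \cite{FB}. What changes is the barrier,
and with it the verification, which has two cases for both signs together.

\subsection{Setting and statement}
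Let $N\in\{1,2,3\}$ and $r=|x|$. Besides (F) we assume:
\begin{itemize}
\item[(W$'$)] $w_0$ is radial and caloric in $\{r<L\}\times(0,T]$, $\partial_rw_0=0$ at $r=L$,
$-1+\delta_1\le w_0\le\bar W$, and $D_x^3w_0$, $\partial_t\nabla w_0$, $\partial_t^2w_0$ are bounded.
\item[(V)] $v$ is a radial regular classical solution with $\Omega_t=\{r<R(t)\}$ and
$0<R_{\min}\le R\le R_{\max}<L$. Moreover $D_x^3v$ is bounded in $\Omega$, and $E$ is $C^{1,1}$ in $(x,t)$.
\end{itemize}
We take $E$ radial and $r_0\le L-R_{\max}$. Lemmas~\ref{lem:ext} and \ref{lem:strict} hold in $\{r\le L\}$, with the
same proofs, for $W=w_0$ and $\eta_\ve=0$. Now $\bar v$ is $C^{1,1}$ in $(r,t)$ and constant near $r=L$, and
$\dot R=-(\bar v_t/\bar v_r)(R(t),t)$ is Lipschitz.

At time $t_n=n\Delta t$ the mesh is $0=x_0^n<\dots<x_J^n=L$, and $\dot x_j^n=(x_j^{n+1}-x_j^n)/\Delta t$. On the
mesh $x=x^{n+1}$ let $h_j=x_{j+1}-x_j$, with $h_{-1}=h_J=0$. Let $x_{j+1/2}$ be the midpoints, with
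$x_{-1/2}=0$ and $x_{J+1/2}=L$, and let $A_j=(x_{j+1/2}^N-x_{j-1/2}^N)/N$. With
$\partial_jV=(V_{j+1}-V_j)/h_j$ and $\partial_{-1}V=\partial_JV=0$, set
\begin{gather*}
\Delta_hV_j=\frac{x_{j+1/2}^{N-1}\partial_jV-x_{j-1/2}^{N-1}\partial_{j-1}V}{A_j},\qquad
DV_j=\frac{h_{j-1}\partial_jV+h_j\partial_{j-1}V}{h_{j-1}+h_j},\\
\Lop_0V=\frac{V_j^{n+1}-V_j^n}{\Delta t}-\Delta_hV_j^{n+1}-\dot x_j^n\,DV_j^{n+1}.
\end{gather*}
The scheme is
\begin{equation}\label{eq:S}\tag{S}
\Lop_0U=\Lop_0Y=-f_\ve(U_j^n)Y_j^{n+1},\qquad U^0=u_0-w_0(\ve-u_0)_+,\quad Y^0=U^0+\ve w_0 .
\end{equation}
Thus $|U^0-u_0|\le C\ve$ and $Y^0=u_0+w_0\min\{u_0,\ve\}\ge0$. On the meshes we assume:
\begin{itemize}
\item[(M1)] The coefficients of $V_{j\pm1}^{n+1}$ in $\Lop_0V$ are nonpositive, $h_j\le h_c$, and $|\dot x_j^n|\le v_{\max}$.
\item[(M2)] If $|x_j^{n+1}-R(t_{n+1})|\le\ell_b$ (a \emph{band node}), then $h_{j-1}=h_j=h_f$ and $\dot x_j^n=\nu_n$.
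\end{itemize}
Let $\mu=\max_n|\nu_n-\dot R(t_n)|$ and
\[
\Err=\ve\log\frac1\ve+\frac{h_f}\ve+h_c+\Delta t+\mu\min\Big\{1,\frac{\Delta t}\ve\Big\}.
\]

\begin{theorem}[Convergence of the scheme]\label{thm:scheme}
Assume (F), (W$'$), (V), (M1) and (M2). There are $\ve_0,c_0,C_b,C>0$, depending only on
$f,w_0,N,v,T,L,v_{\max}$, such that if
\[
\ve\le\ve_0,\qquad\Err\le c_0,\qquad\Delta t\,(\mu+\Err)\le c_0\ve,\qquad\ell_b\ge C_b\Err,
\]
then $|U_j^n-v(x_j^n,t_n)|\le C\Err$ for all $j$ and all $t_n\le T$.
\end{theorem}

This is \cite[Theorem~5.2]{FB} without its monotonicity conditions on $w_0$, $u_0$ and $R$.

\subsection{Comparison and consistency}
For a node $j$ and a step $n\to n+1$, write $X=(x_j^{n+1},t_{n+1})$, $X_0=(x_j^n,t_n)$ and
$X_{\pm1}=(x_{j\pm1}^{n+1},t_{n+1})$, a missing neighbour being replaced by $X$. We call the segment
$[X_{-1},X_1]$ the \emph{stencil} and the segment $[X_0,X]$ the \emph{path}. By (M1),
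\begin{equation}\label{eq:mono}
\Lop_0V=\sum_{k=-1}^1p_k\big(V(X)-V(X_k)\big),\qquad p_{\pm1}\ge0,\quad p_0=1/\Delta t .
\end{equation}
The linear systems in \eqref{eq:S} are thus strictly diagonally dominant, hence uniquely
solvable. Put $W_h=Y-U$ and $\Lop[V]=\Lop_0V+f_\ve(V(X_0))\,(V+W_h)(X)$. Then $\Lop_0W_h=0$ and $\Lop[U]=0$.

\begin{lemma}[Comparison]\label{lem:dcomp}
We have $U+W_h\ge0$. If $\Lop[V]\le0\le\Lop[\tilde V]$, $\tilde V+W_h\ge0$ and $V^0\le\tilde V^0$, then $V\le\tilde V$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, using \eqref{eq:mono}. At a negative minimum of $Y^{n+1}$ we would have
$\Lop_0Y<0$, contrary to \eqref{eq:S}. At a positive maximum of $V^{n+1}-\tilde V^{n+1}$ we would have
$\Lop_0V>\Lop_0\tilde V$, $f_\ve(V(X_0))\ge f_\ve(\tilde V(X_0))$ and $(V+W_h)(X)>(\tilde V+W_h)(X)\ge0$. These give
$\Lop[V]>\Lop[\tilde V]$, a contradiction.
\end{proof}

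\begin{lemma}[Consistency]\label{lem:cons}
For each node and step there are a number $\alpha$ and a probability density on the stencil, with
mean denoted by $\av{\cdot}$, such that for every $g$ of class $C^{1,1}$ in $r$ with $g_r=0$ at $r=0,L$,
\begin{equation}\label{eq:lap}
\Delta_hg(X)=\alpha\av{g_{rr}}+(N-\alpha)\frac{g_r}r(X),\qquad|\alpha-1|\le\frac{Ch_c}{x_j+h_c}.
\end{equation}
(For $j=0$, $\alpha=N$ and the last term is absent.) If moreover $g$ is $C^{1,1}$ in $(r,t)$, and $g_{rr}$ is
Lipschitz in $r$ on $[0,R_{\min}/2]$, then, with a constant depending on these norms,
\begin{equation}\label{eq:cons}
\Lop_0g=\av{Hg}+O(h_c+\Delta t).
\end{equation}
In particular $|W_h/\ve-w_0|\le C\Err$ at all nodes.
\end{lemma}

\begin{proof}
By Taylor's formula, $\partial_jg-g_r(X)$ and $g_r(X)-\partial_{j-1}g$ are $h_j/2$ and $h_{j-1}/2$ times weighted means of
$g_{rr}$ on the two cells. Hence $\Delta_hg$ is $\alpha\av{g_{rr}}$ plus a multiple of $g_r(X)$, where
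\[
\alpha=\big(x_{j+1/2}^{N-1}h_j+x_{j-1/2}^{N-1}h_{j-1}\big)/(2A_j).
\]
For $0<j<J$ the multiple is determined by $\Delta_hr^2=2N$, and for $j=0,J$ we have $g_r(X)=0$. With
$\ell=x_{j+1/2}-x_{j-1/2}$ we have $A_j\ge\ell\,x_{j+1/2}^{N-1}/N$ and $|\alpha-1|A_j\le C\ell^2x_{j+1/2}^{N-2}$. Thus
$|\alpha-1|\le C\ell/x_{j+1/2}$, which proves \eqref{eq:lap}.

Under the further assumptions, $q=g_r/r$ is Lipschitz in $r$ and $|g_{rr}-q|\le Cr$. Therefore
\[
\Delta_hg=\av{g_{rr}}+(N-1)q(X)+(\alpha-1)\big(\av{g_{rr}}-q(X)\big)=\av{\Delta g}+O(h_c).
\]
The other two terms of $\Lop_0g$ add up to $g_t(X)+O(h_c+\Delta t)$, and \eqref{eq:cons} follows. Finally,
$Z=W_h/\ve-w_0$ satisfies $Z^0=0$ and $|\Lop_0Z|\le C\Err$, so \eqref{eq:mono} gives
$\max|Z^{n+1}|\le\max|Z^n|+C\Err\Delta t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scheme}}

\emph{Step 1. The barriers.} Let $\delta=a\Err$ with $a\ge1$. We fix $\beta$ first (in Step~2), then take $a$
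large, then $C_b$ large, and finally $c_0,\ve_0$ small. Thus $\delta$ is as small as we wish, and $\ve\le\Err$.
The constants $c,C$ do not depend on $a$ or $C_b$.

Let $\zeta\in C^{1,1}(\R)$ vanish on $(-\infty,0]$ and satisfy $\zeta''=\kappa\mathbf 1_{(0,3)}$, with $\kappa=1/(8+8\sup v)$. We
drop $\rho$ from \eqref{eq:barrier} and add a term that gives strictness where $f$ is small:
\[
V=V^\pm=\ve\varphi(s,\omega)\mp\ve\delta\zeta(s),\qquad z=v^\pm,\quad s=z/\ve,\quad\omega=w_0\mp\delta .
\]
We have $\zeta(2)\le\frac14$, $0\le\zeta'\le\frac38$ and $0\le\ve\zeta(s)\le3\kappa z_+\le\frac12$. In particular $|V-v|\le C\delta$. By
Lemma~\ref{lem:cons},
\begin{equation}\label{eq:reactant}
(V+W_h)/\ve=\varphi+\omega\pm\delta(1-\zeta(s))+O(\Err).
\end{equation}
Hence $V^++W_h\ge0$ where $s\le2$. This also holds where $s\ge2$, since there $V^+\ge\frac58z\ge\ve\ge-W_h$.

\emph{Step 2. Variation over one step.} A subscript $*$ denotes the value at $X$. We claim that
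\begin{equation}\label{eq:vars}
|s-s_*|\le\tfrac1{10}(1+|s_*|)\quad\text{on the stencil and on the path,}
\end{equation}
and that, if $s_*<2$,
\begin{equation}\label{eq:varphi}
|\varphi-\varphi_*|\le C\Err\ \text{ on the stencil},\qquad\pm\big(\varphi(X_0)-\varphi_*\big)\le C\Err .
\end{equation}

Outside the band, Lemma~\ref{lem:ext}(i) gives $|z_*|\ge cC_b\Err$, while $z$ and $\omega$ vary by at most
$C(h_c+\Delta t)\le C\Err$ on both segments. This proves \eqref{eq:vars}. If $s_*<2$, then $s\le-cC_b\log(1/\ve)$
on both segments. So $0<\varphi+\omega\le C\ve$ there, and \eqref{eq:varphi} follows.

At a band node $|s-s_*|\le Ch_f/\ve\le C\Err$ on the stencil, which proves both claims about the
stencil. Let a dot denote the time derivative along the path. The function $\bar v_t+\dot R\,\bar v_r$ is
Lipschitz in $r$ and vanishes at $r=R(t)$, so it is $O(|\bar v|)$. Hence $|\dot{\bar v}|\le C_1(|\bar v|+\mu+\Delta t)$, with
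$C_1$ independent of $\beta$. We require $\beta\ge6C_1$. Since $\dot z=(1\mp K\psi)\dot{\bar v}\pm\beta\psi$ and $\Delta t\le\Err\le\psi$,
\begin{equation}\label{eq:zdot}
|\dot z\mp\beta\psi|\le2C_1(|z|+\mu+2\psi).
\end{equation}
Gronwall's inequality and $\Delta t(\mu+\delta)\le ac_0\ve$ give $|s-s_*|\le C\Delta t|s_*|+Cac_0$ on the path, which
proves \eqref{eq:vars}. Next, $\mu\le\psi+\ve\Err/\Delta t$ by the definition of $\Err$. So \eqref{eq:zdot} and the choice of $\beta$
give $\pm\dot s\ge-C(|s|+\Err/\Delta t)$. If $s_*<2$, then $s<3$ and $|s|\varphi_s\le C$ on the path, whence
$\pm\dot\varphi\ge-C(1+\Err/\Delta t)$. Integrating over the step completes the proof of \eqref{eq:varphi}.

\emph{Step 3. Nodes with $s_*\ge2$.} By \eqref{eq:vars}, $s\ge\frac{17}{10}$ on both segments. There
$V=G(z):=z\mp\ve\delta\zeta(z/\ve)\ge\frac58z\ge\ve$, so the reaction term vanishes. The function $G$ is
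increasing and $\pm G$ is concave. By \eqref{eq:mono}, \eqref{eq:cons} and Lemma~\ref{lem:strict}(ii),
\[
\pm\Lop[V]=\pm\Lop_0G(z)\ge\pm G'(z_*)\Lop_0z\ge G'(z_*)(\delta-C\Err)\ge0 .
\]
(As $z_t$ and $z_r$ are continuous, Lemma~\ref{lem:strict}(ii) holds for every $t$ and a.e.\ $r$.)

\emph{Step 4. Nodes with $s_*<2$.} Here $\bar v(X)\le C\delta$, so $x_j\ge R_{\min}/2$. Also $s<3$ on the stencil. By
Lemma~\ref{lem:profile},
\[
|V_r|+|V_t|\le C,\qquad\ve V_{rr}=(\varphi_{ss}\mp\delta\zeta'')z_r^2+O(\ve).
\]
The time difference and the convection term are therefore bounded, and \eqref{eq:lap} gives
$\ve\Lop_0V=-\av{\ve V_{rr}}+O(\Err)$. By Lemma~\ref{lem:strict}(iii),
$\pm\varphi_{ss}(2M(\omega)-z_r^2)\ge-C\ve|s|\varphi_{ss}\ge-C\ve$. By Lemma~\ref{lem:ext}(iii), $z_r^2\ge c$ where $0<s<3$.
With \eqref{eq:ode} and \eqref{eq:varphi} we obtain
\[
\pm\ve\Lop_0V\ge\mp(\varphi_*+\omega_*)f(\varphi_*)+c\delta\av{\mathbf 1_{\{s>0\}}}-C\Err .
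\]
Let $f_0=f(V(X_0)/\ve)$. Since $\zeta\ge0$ and $f$ is Lipschitz and nonincreasing, \eqref{eq:varphi} gives
$\pm(f_0-f(\varphi_*))\ge-C\Err$. By \eqref{eq:reactant} the reaction term satisfies
\[
\pm\ve f_\ve(V(X_0))\,(V+W_h)(X)\ge\pm(\varphi_*+\omega_*)f(\varphi_*)+\tfrac34\delta f_0-C\Err .
\]
Adding the two inequalities,
\[
\pm\ve\Lop[V]\ge c\delta\big(\av{\mathbf 1_{\{s>0\}}}+f_0\big)-C\Err .
\]
We use \eqref{eq:vars} once more. If $s_*\ge\frac14$, then $s>0$ on the stencil. If $s_*<\frac14$, then
$s(X_0)\le\frac12$, so $V(X_0)/\ve\le1-c+\delta$ and $f_0\ge c$. In both cases $\pm\ve\Lop[V]\ge(ca-C)\Err\ge0$.

\emph{Step 5. Conclusion.} Let $t=0$. In $\Omega_0$ we have $V^+\ge z-\delta/2\ge u_0+\delta/2\ge U^0$, and outside $\Omega_0$
we have $V^+\ge-W_h=U^0$. For the subsolution, where $z\le-\delta/4$ we have $\zeta=0$ and
$\varphi+\omega\le C\ve^{ca}\le\delta$, so $V^-\le-\ve w_0\le U^0$. Where $z>-\delta/4$ we have
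$u_0\ge z+\delta\ge z_++\frac34\delta$, so
\[
V^-\le z_++\ve+\delta/2\le u_0+\ve-\delta/4\le U^0 .
\]
Lemma~\ref{lem:dcomp} now gives $V^-\le U\le V^+$ at all nodes, and hence $|U-v|\le Ca\Err$. \qed

\section{Conclusions}

As long as \eqref{eq:P} has a regular classical solution with bounded fresh region, the solutions
of \eqref{eq:Peps} with data \eqref{eq:data} stay within $O(\ve+\eta_\ve)$ of it, whatever the shape of that
region. The proof rests on Lemma~\ref{lem:profile}(iii), which allows all the errors to be
absorbed by a shift of the enthalpy.

Both theorems assume the existence of such a solution. They say nothing past a
singularity, where limits may fail to be unique \cite{PY}. In Theorem~\ref{thm:scheme} we have kept
the logarithm, because the term $\rho$ varies on the time scale $\ve^2$, which the scheme need not
resolve.

\section*{Use of AI tools}

The proofs and the text of this paper were produced by Claude (Anthropic).

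\begin{thebibliography}{99}

\bibitem{AHM} M.~Alfaro, D.~Hilhorst and H.~Matano, \emph{The singular limit of the Allen--Cahn
equation and the FitzHugh--Nagumo system}, J. Differential Equations \textbf{245} (2008), 505--565.

\bibitem{CV} L.~A.~Caffarelli and J.~L.~V\'azquez, \emph{A free-boundary problem for the heat
equation arising in flame propagation}, Trans. Amer. Math. Soc. \textbf{347} (1995), 411--441.

\bibitem{Ch} X.~Chen, \emph{Generation and propagation of interfaces for reaction-diffusion
equations}, J. Differential Equations \textbf{96} (1992), 116--141.

\bibitem{FB} J.~Fern\'andez Bonder, \emph{The high activation energy limit of an equidiffusional
flame model: rate of convergence and a convergent front-following scheme}, arXiv:2611.38249 (2026).

\bibitem{FBW00} J.~Fern\'andez Bonder and N.~Wolanski, \emph{A free-boundary problem in combustion
theory}, Interfaces Free Bound. \textbf{2} (2000), 381--411.

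\bibitem{FBW04} J.~Fern\'andez Bonder and N.~Wolanski, \emph{Uniqueness of limit solutions to a free
boundary problem from combustion}, SIAM J. Math. Anal. \textbf{36} (2004), 172--185.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, \emph{The approach of solutions of nonlinear diffusion
equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{LVW} C.~Lederman, J.~L.~V\'azquez and N.~Wolanski, \emph{Uniqueness of solution to a free
boundary problem from combustion}, Trans. Amer. Math. Soc. \textbf{353} (2001), 655--692.

\bibitem{Pe} A.~Petrosyan, \emph{On existence and uniqueness in a free boundary problem from
combustion}, Comm. Partial Differential Equations \textbf{27} (2002), 763--789.

\bibitem{PY} A.~Petrosyan and N.~K.~Yip, \emph{Nonuniqueness in a free boundary problem from
combustion}, J. Geom. Anal. \textbf{18} (2008), 1098--1126.

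\end{thebibliography}

\end{document}
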